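# Bootstrap Tests for Structural Change with Serially Correlated Errors and Breaks of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies bootstrap tests for parameter change in linear models estimated by two stage least squares (2SLS). Boldea, Cornea-Madeira and Hall (2019) justify such tests for martingale difference errors, strong instruments and breaks of fixed size. We show that a block version of their wild fixed bootstrap is valid for the same statistics when the errors are serially correlated and heteroskedastic, the instruments are near-weak, and the breaks are of any order larger than $T^{-1/2}$. For reduced form breaks, no bootstrap can improve this bound. Two modified tests remove it: one has exact asymptotic size for reduced form breaks of every magnitude, and the other controls the level for breaks of every magnitude in both equations. We also disprove a recent conjecture on the moving block bootstrap, and show that the wild recursive bootstrap cannot be justified in the same generality.

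## 1 Introduction

Phillips curves, policy rules and local projections are often estimated with instruments, over samples in which their parameters may have changed. Following Bai and Perron (1998), it is usual to test no break against $k$ breaks, and $\ell$ breaks against $\ell+1$. Hall, Han and Boldea (2012) extend these tests to 2SLS. The null distributions depend on nuisance parameters as soon as the reduced form or the second moments of the data change over time (Hansen, 2000; Perron and Yamamoto, 2014), which makes the bootstrap the natural source of critical values.

Boldea, Cornea-Madeira and Hall (2019; BCH hereafter) give validity theorems for a wild fixed (WF) and a wild recursive (WR) bootstrap. We refer throughout to their arXiv version. They assume a piecewise stable vector autoregression, martingale difference errors with more than four moments, strong instruments and breaks of fixed size. For WR they also restrict the third and fourth moments (their Assumption 9′). The survey of Boldea and Hall (2025) lists validity under serial correlation as an open problem, and conjectures that a moving block bootstrap of the residuals would solve it.

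In this paper we solve that problem, and ask how many of the other restrictions can be removed. Theorem 1 establishes validity when the WF multipliers are held constant over blocks. It needs no model for the instruments and allows near-weak identification. Under a standard dependence condition it holds with uniformly square integrable scores, for every block length $b\to\infty$ with $b=o(T)$. With least squares break dates it covers all breaks of larger order than $T^{-1/2}$.

One would like no condition on break sizes at all, because a reduced form break too small to be detected can never be ruled out. Theorem 4 shows that this is impossible for the 2SLS statistic, whichever bootstrap is used. Theorems 2 and 3 achieve it by modifying the statistic and the $p$-value, respectively. Proposition 3 disproves the moving block conjecture. Theorem 5 shows that WR can fail without Assumption 9′, and can fail even with it when there is feedback to the exogenous regressors.

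Dependent and blockwise multipliers are due to Shao (2010, 2011); see Nishi and Yamagata (2026) for stationary estimating equations. Zhou (2013) and Wu and Zhou (2018) bootstrap CUSUM tests for nonstationary dependent data, and explain why procedures built on stationarity fail there; see also Lee and Baek (2020). These CUSUM results do not involve a first stage with estimated breaks. Antoine, Boldea and Zaccaria (2024) study change points with near-weak instruments using asymptotic critical values. Theorem 3 uses the device of Berger and Boos (1994), and Theorem 4 uses a contiguity argument of the kind in Leeb and Pötscher (2006).

Section 2 describes the model, the statistics and the bootstrap. Section 3 gives the assumptions and the validity results, Section 4 the negative results, and Section 5 concludes. Proofs are in the Appendix.

*Notation:* $|\cdot|$ is the Euclidean or Frobenius norm, and $\mathrm P^*$ is the bootstrap measure. All quantities may depend on $T$. An interval $A=(\tau,\tau']\subset[0,1]$ is identified with $\{t:t/T\in A\}$, and $G(A)=G(\tau')-G(\tau)$ for a function $G$. If $\mathcal B_1,\mathcal B_2,\dots$ are the consecutive blocks of $l$ observations, the *variation* of a vector sequence $f_t$ is
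$$[f]_l(A)=T^{-1}\sum_j\Big(\sum_{t\in A\cap\mathcal B_j}f_t\Big)\Big(\sum_{t\in A\cap\mathcal B_j}f_t\Big)',\qquad [f]_l(\tau)=[f]_l((0,\tau]).$$

## 2 The model, the statistics and the bootstrap

### 2.1 The model

The structural equation (SE) and the reduced form (RF) are
$$y_t=x_t'\beta_{x,t}+z_{1,t}'\beta_{z,t}+u_t=w_t'\beta_t+u_t,\tag{1}$$
$$x_t=\Delta_t'z_t+v_t.\tag{2}$$
Here $z_{1,t}=\Pi'z_t$ is a subvector of the instruments $z_t$, and $w_t=(x_t',z_{1,t}')'$ has dimension $d$. The coefficient $\beta_t$ equals $\beta_i$ on regime $I_i$, $i\le m+1$, and $\Delta_t$ equals $\Delta_j$ on regime $J_j$, $j\le h+1$. Adjacent coefficients may coincide. Put
$$\Upsilon_t=(\Delta_t,\Pi),\qquad e_t=(u_t,v_t')',\qquad g_t=e_t\otimes z_t .$$
OLS is the case where $x_t$ is absent. Lagged dependent variables that are correlated with $u_t$ belong in $x_t$.

### 2.2 Testing for parameter change

Fix $\epsilon>0$, and call a partition *admissible* if each regime has at least $\epsilon T$ observations. Let $\hat J$ and $\hat I$ be admissible, possibly data-dependent, partitions with $h$ and $m$ breaks, where $m$ is specified by the null hypothesis. Regressing $x_t$ on $z_t$ within the regimes of $\hat J$ gives $\hat\Delta_t$, $\hat v_t$, $\hat\Upsilon_t=(\hat\Delta_t,\Pi)$ and $\hat w_t=\hat\Upsilon_t'z_t$. Regressing $y_t$ on $\hat w_t$ within the regimes of $\hat I$ gives $\hat\beta_t$. Put $\hat u_t=y_t-w_t'\hat\beta_t$ and $\hat e_t=(\hat u_t,\hat v_t')'$. The *least squares partitions* minimize the sum of squared residuals (SSR) of the first stage and then of the second.

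Let a segment $I$ be split into intervals $A_1,\dots,A_{k+1}$. Regress $y_t$ on $\hat w_t$ in each, with stacked coefficients $\tilde\beta$ and residuals $\tilde u_t$. With $R$ the matrix that takes differences of adjacent coefficient vectors,
$$Wald=T\,\tilde\beta'R'\big\{R\,\mathrm{diag}_r(\hat Q_r^{-1}\hat M_r\hat Q_r^{-1})R'\big\}^{-1}R\tilde\beta,\qquad \hat Q_r=T^{-1}\sum_{t\in A_r}\hat w_t\hat w_t'.\tag{3}$$
We allow three choices of $\hat M_r$:

- (EW) $\hat M_r=[\hat w\tilde u]_1(A_r)$, which gives the sup-Wald statistics of BCH.
- (HAC) $\hat M_r=[\hat w\tilde u]_b(A_r)$, where $b$ is the block length of Section 2.3.
- (F) $\hat M_r=\hat\sigma^2\hat Q_r$, where $\hat\sigma^2$ is the mean of $\tilde u_t^2$ over $I$. This gives their sup-$F$ statistics, up to a constant and a factor $1+o_p(1)$.

*Case (i): $H_0:m=0$ against $H_1:m=k$.* The statistic $W_T$ is the maximum of (3) over admissible partitions of the whole sample with $k$ breaks.

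*Case (ii): $H_0:m=\ell$ against $H_1:m=\ell+1$.* The statistic $W_T$ is the maximum of (3) over the regimes of $\hat I$ and over their splits into two intervals of at least $\epsilon T$ observations.

### 2.3 Bootstrap versions of the statistics

Let $\nu_t$ be constant on consecutive blocks of length $b$. Its values on different blocks are i.i.d., independent of the data, and have a fixed distribution with mean 0 and variance 1. Generate
$$x_t^*=\hat\Delta_t'z_t+\hat v_t\nu_t,\qquad y_t^*=x_t^{*\prime}\hat\beta_{x,t}+z_{1,t}'\hat\beta_{z,t}+\hat u_t\nu_t.\tag{4}$$
Compute $W_T^*$ from $(y_t^*,x_t^*,z_t)$, re-estimating both stages but retaining $\hat J$ and $\hat I$. The $p$-value is $\hat p=\mathrm P^*(W_T^*\ge W_T)$. For $b=1$ this is the WF bootstrap. (BCH put bootstrap errors rather than bootstrap residuals in $\hat M_r$. By Lemma 1 the limit is the same.)

## 3 Asymptotic validity

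### 3.1 The 2SLS tests

**Assumption 1.** The coefficients $\beta_i,\Delta_j$ and the break fractions converge, and each limiting regime is longer than $\epsilon$. In Case (i), $(k+1)\epsilon<1$. In Case (ii), some limiting SE regime is longer than $2\epsilon$ and none has length exactly $2\epsilon$.

**Assumption 2.** There are nonsingular $d\times d$ matrices $D_T$ with $|D_T|=o(T^{1/2})$ such that $(\Delta_j,\Pi)D_T\to\Lambda_j$, of rank $d$, for each $j$.

These assumptions imply that $D_T^{-1}$ is bounded. Put $\theta_t=D_T^{-1}\beta_t$. The *size* $s$ of a break is $|\Delta_{j+1}-\Delta_j|$ in the RF and $|\theta_{i+1}-\theta_i|$ in the SE. Below, $Q,\Omega,\Gamma,\Sigma$ are nonrandom continuous functions with positive definite increments.

**Assumption 3.** $T^{-1}\sum_{t\le\tau T}z_tz_t'\to_pQ(\tau)$ for each $\tau$. The process $S_T(\tau)=T^{-1/2}\sum_{t\le\tau T}g_t$ converges weakly to a centred Gaussian process $B$ with independent increments and variance $\Omega(\tau)$.

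**Assumption 4.** (i) $b=o(T)$, $[g]_b(\tau)\to_p\Omega(\tau)$ for each $\tau$, and $T^{-1}\sum_jG_j^2=O_p(1)$, where $G_j$ is the largest $|\sum_{t\in A}g_t|$ over intervals $A$ in the $j$th block. (ii) If (EW) is used, $[g]_1(\tau)\to_p\Gamma(\tau)$. If (F) is used, $[e]_1(\tau)\to_p\Sigma(\tau)$.

**Assumption 5.** For each break, with size $s$, true date $t_0$ and fitted date $\hat t$, we have $\hat t-t_0=o_p(T)$ and $s\sum|z_t|^2=o_p(T^{1/2})$. The sum is over the observations between $t_0$ and $\hat t$.

The last assumption is used only for least squares partitions.

**Assumption 6.** There is a constant $C$ with the following properties.

(i) $\mathrm E\max_{j\le n}|\sum_{t=a+1}^{a+j}g_t|^2\le Cn$ for all $a,n$.

(ii) The eigenvalues of $\mathrm Ez_tz_t'$ lie in $[1/C,C]$. For each break date $t_0$ and each $\eta>0$,
$$\lim_{N\to\infty}\limsup_{T\to\infty}\mathrm P\Big(\sup_{n\ge N}n^{-1}\Big|\sum(z_tz_t'-\mathrm Ez_tz_t')\Big|>\eta\Big)=0,$$
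whether the sum is over the $n$ observations after $t_0$ or the $n$ observations ending at $t_0$.

**Remark 1.** Strong instruments correspond to $D_T=I$. Assumption 2 also admits first stage coefficients that vanish at any rate slower than $T^{-1/2}$. Assumption 3 is the pair of limit theorems on which the asymptotic theory of these tests rests. Assumption 6(ii) is a strong law of large numbers started at the break dates.

**Theorem 1.** *Let Assumptions 1–5 and the null hypothesis hold. In Cases (i) and (ii), and for each of (EW), (HAC) and (F),*
$$\sup_{c\in\mathbb R}\big|\mathrm P^*(W_T^*\le c)-\mathrm P(W_T\le c)\big|\to_p0,$$
*and $\mathrm P(\hat p\le\alpha)\to\alpha$ for every $\alpha\in(0,1)$.*

Two propositions supply Assumptions 4(i) and 5. For a filtration $\mathcal F_t$, write $\mathcal P_t=\mathrm E(\cdot|\mathcal F_t)-\mathrm E(\cdot|\mathcal F_{t-1})$. We use the following version of Hannan's (1973) condition:
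$$\{|g_t|^2\}\text{ is uniformly integrable},\qquad g_t=\sum_{k\in\mathbb Z}\mathcal P_{t+k}\,g_t,\qquad\sum_{k\in\mathbb Z}\sup_{t,T}\|\mathcal P_{t+k}\,g_t\|_2<\infty.\tag{H}$$
It covers the errors of local projections at a fixed horizon, and mixingales with summable coefficients.

**Proposition 1.** *Let Assumption 3 hold.*

*(a) Under (H), Assumption 6(i) holds, and Assumption 4(i) holds for every $b\to\infty$ with $b=o(T)$. If in addition $g_t$ is a martingale difference, it holds for every $b=o(T)$, including $b=1$.*

*(b) Without any dependence or moment condition, there is a sequence $\bar K_T\to\infty$ such that Assumption 4(i) holds for $b=\lceil T/K_T\rceil$ whenever $K_T\to\infty$ and $K_T\le\bar K_T$.*

**Proposition 2.** *Let Assumptions 1–3 and 6 hold. If $T^{1/2}s\to\infty$ for every break, the least squares partitions satisfy Assumption 5. Different breaks may shrink at different rates.*

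**Remark 2.** In the setting of BCH we have $D_T=I$. The limit theory behind their Lemmas 2 and 6 gives Assumption 3, and their Lemma 7 gives Assumption 5. Their $g_t$ is a martingale difference with more than two moments, so Proposition 1(a) applies with $b=1$ and $\Gamma=\Omega$. Apart from our explicit requirement that the limiting variances be nonsingular, the WF part of their Theorems 1 and 2 is therefore a special case of Theorem 1.

**Remark 3.** Add a local change $T^{-1/2}D_T\delta(t/T)$ to $\beta_t$, where $\delta$ is a step function, and keep Assumption 5. Absorbing this term into $u_t$ adds a drift to $S_T$ and, by Lemma 1, changes none of the variations. By Lemmas 3 and 4, $W_T^*$ keeps its null limit. The test thus has the local power of the infeasible test that uses the true null distribution.

**Remark 4.** The sequence $\bar K_T$ must depend on the data generating process; compare Müller (2007). Given $b\to\infty$ with $b=o(T)$, take a location model with $u_t=\xi_t+(-1)^jb^{-1/2}$ on block $j$, where the $\xi_t$ are i.i.d. $N(0,1)$. Assumption 3 holds with $\Omega(\tau)=\tau$, but $[g]_b(\tau)\to_p2\tau$. By Lemmas 3 and 4, the bootstrap sup-$F$ statistic then converges to twice the correct limit.

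### 3.2 Breaks of any size

The RF dates matter because the second stage error contains $\hat v_t'\beta_{x,t}$. To remove this term, let $\tilde W_T$ be the statistic of Section 2.2 computed with $\hat u_t$ in place of $y_t$. This is a Lagrange multiplier form in the spirit of Andrews (1993). Let $\tilde W_T^*$ be computed with $\hat u_t\nu_t$ in place of $y_t$, keeping $\hat w_t$ fixed. Now $\hat J$ may be any admissible partition, with any number of breaks. Put
$$L_T=\sum_t|(\hat\Delta_t-\Delta_t)'z_t|^2 .$$

**Theorem 2.** *Let Assumptions 1–4 and the null hypothesis hold. In Case (i), suppose that $|D_T|^2L_T=o_p(T)$. In Case (ii), suppose that $L_T=O_p(1)$ and that the SE dates satisfy Assumption 5. Then the conclusions of Theorem 1 hold for $\tilde W_T$ and $\tilde W_T^*$.*

*Under Assumption 6, the least squares partitions meet these conditions for RF breaks of every size, including zero, provided $T^{1/2}s\to\infty$ for the SE breaks. In Case (i) the conditions are also met if the number of RF breaks is chosen with a penalty $\kappa_T\ge0$ per break added to the SSR, where $|D_T|^2\kappa_T=o(T)$.*

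For Case (i) with strong instruments, Theorem 2 asks only that the first stage fit be consistent in mean square.

The next test keeps the 2SLS statistic and also allows small SE breaks. Choose any $\kappa_T\to\infty$. Let $\mathcal C_T$ consist of the pairs $(J,I)$ of admissible partitions, with $h$ and $m$ breaks, such that:

- the first stage SSR of $J$ is within $\kappa_T$ of its minimum;
- given $J$, the second stage SSR of $I$ is within $\kappa_T$ of its minimum.

Let $p^{\max}$ be the largest bootstrap $p$-value obtained by using a pair from $\mathcal C_T$ as $(\hat J,\hat I)$.

**Theorem 3.** *Let Assumptions 1–4 and 6 and the null hypothesis hold.*

*(a) For breaks of every size in both equations, $\limsup_T\mathrm P(p^{\max}\le\alpha)\le\alpha$.*

*(b) If $T^{1/2}s/\kappa_T\to\infty$ for every break, then $p^{\max}-\hat p\to_p0$, where $\hat p$ uses the least squares partitions.*

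**Remark 5.** The break sizes in Theorem 3(a), and the RF break sizes in Theorem 2, may follow arbitrary sequences. By a subsequence argument, these results hold uniformly over bounded break sizes in any class where every sequence has a subsequence satisfying the other assumptions.

## 4 The limits of bootstrap validity

Throughout this section we consider Case (i) with $k=1$.

### 4.1 Small breaks in the reduced form

Let $r_t,u_t,v_t$ be i.i.d. $N(0,1)$, let $z_t=(1,r_t)'$, $w_t=(x_t,1)'$ and $\epsilon<1/3$, and let
$$y_t=x_t+u_t,\qquad x_t=\big(1+\delta T^{-1/2}1_{\{t>\pi T\}}\big)r_t+v_t.\tag{5}$$

**Theorem 4.** *(a) Let one RF break be fitted by least squares. No sequence of estimators $\hat F_T$ satisfies $\sup_c|\hat F_T(c)-\mathrm P(W_T\le c)|\to_p0$ for every $\delta>0$ and both $\pi=1/2$ and $\pi=2/3$.*

*(b) Let the number of RF breaks be chosen by a rule that selects none, with probability tending to one, when $\delta=0$. Then the WF test satisfies $\lim_{\delta\to\infty}\lim_{T\to\infty}\mathrm P(\hat p\le\alpha)=1$ for all $\alpha,\pi\in(0,1)$.*

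By (a), the range $T^{1/2}s\to\infty$ for RF breaks is the best possible. By (b), a consistent pretest for RF breaks gives the 2SLS test an asymptotic size of one.

### 4.2 The moving block bootstrap

Let $\xi_t$ and $\zeta_t$ be independent Rademacher sequences. Boldea and Hall (2025) recommend using the moving block bootstrap with the sup-$F$ statistic.

**Proposition 3.** *Let $y_t=\beta+\sigma(t/T)\xi_t$, where $\sigma=2$ on $[0,1/2)$ and $\sigma=1$ otherwise, and let $\epsilon<1/2$. For every block length $b=o(T)$, the moving block bootstrap of the residuals is inconsistent for the null distribution of the sup-$F$ statistic. The ratio of its limiting rejection probability to the nominal level $\alpha$ tends to infinity as $\alpha\to0$.*

### 4.3 The wild recursive bootstrap

Consider the OLS regression of $y_t$ on $(1,r_t,y_{t-1})$ with (EW). The WR bootstrap of BCH keeps $r_t$ fixed and generates
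$$y_t^*=\hat\beta_0+\hat\beta_rr_t+\hat\beta_yy_{t-1}^*+\hat u_t\nu_t,\qquad y_0^*=y_0,$$
where we take the $\nu_t$ to be i.i.d. Rademacher. Let $\sigma_t=\sigma(t/T)$, where now $\sigma=2$ on $[1/4,3/4)$ and $\sigma=1$ otherwise. Consider two designs:

- (A) $y_t=r_t+u_t$, with $r_t=\sigma_t\zeta_t$ and $u_t=\xi_t(1+\xi_{t-1}\zeta_{t-1}/2)^{1/2}$.
- (B) $y_t=u_t$, with $r_t=y_{t-1}+\zeta_t$ and $u_t=\sigma_t\xi_t$.

Both satisfy Assumptions 1–10 of BCH. Design (A) has no feedback from $y$ to $r$, but violates their Assumption 9′ because $\mathrm E(u_t^2u_{t-1}\zeta_{t-1})\ne0$. Design (B) has feedback, and satisfies Assumption 9′ because its errors are independent.

**Theorem 5.** *In both designs, for all $\epsilon<1/2$ sufficiently close to $1/2$, the WR bootstrap distribution of $W_T^*$ converges in probability to a limit different from that of $W_T$.*

That recursive wild bootstraps need more moment conditions than fixed ones goes back to Gonçalves and Kilian (2004). Design (A) shows that the Wald form of the test does not remove this need. Design (B) shows that the WR part of Theorem 1 in the arXiv version of BCH requires a further restriction on feedback. The reason is that holding $r_t$ fixed destroys its correlation with the regenerated lags.

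## 5 Concluding remarks

With multipliers that are constant over blocks, the wild fixed bootstrap is valid for 2SLS structural change tests under serial correlation, changing second moments and near-weak identification. For the usual statistics, reduced form breaks must be of larger order than $T^{-1/2}$, and this cannot be relaxed. Using structural residuals, or maximizing the $p$-value over plausible dates, removes that requirement.

The results are first order. We do not treat unit roots or instruments as weak as $T^{-1/2}$, and we give no rule for choosing $b$ or $\kappa_T$ in finite samples. We also leave open whether a different recursive scheme is valid under our assumptions.

## Appendix: Proofs

A process is *C-tight* if its supremum is $O_p(1)$ and it is asymptotically equicontinuous in probability. Call the array $(z_t,e_t)$ *regular* if the first part of Assumption 3 holds, $S_T$ is C-tight, $b=o(T)$, and the variations in Assumption 4 converge.

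For a regular array these convergences are uniform over intervals. This follows from monotonicity and continuity of the limits, since cutting a block changes $[g]_b$ by $O(\max_jG_j^2/T)=o_p(1)$.

We use four further terms.

- A *step sequence* $\Phi_t$ is constant on each of a bounded number of possibly random intervals, and satisfies $\max_t|\Phi_t|=O_p(1)$.
- For a step sequence, $\Phi_t\approx\Phi(\cdot)$ means $T^{-1}\sum_t|\Phi_t-\Phi(t/T)|=o_p(1)$. Here $\Phi(\cdot)$ is an $O_p(1)$ step function with fixed jump points.
- A sequence $\mu_t$ is *negligible* if $\max_t|\mu_t|=O_p(1)$ and $\sum_t|z_t|^2|\mu_t|=o_p(T^{1/2})$.
- A sequence $\gamma_t$ is *small* if $|\gamma_t|\le O_p(T^{-1/2})+|\mu_t|$ uniformly in $t$, for some negligible $\mu_t$.

The functions $\Lambda(\cdot)$ and $\beta_x(\cdot)$ take the limiting coefficient values on the limiting regimes. We write $\mathbf S_T=(U_T,V_T)$ for the matrix form of $S_T$, built from $z_tu_t$ and $z_tv_t'$. Likewise $(U,V)$ is the matrix form of $B$.

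**Lemma 1.** *Let the array be regular, let $\Phi_t\approx\Phi(\cdot)$ and $\Psi_t\approx\Psi(\cdot)$, and let $l\in\{1,b\}$.*

*(a) Uniformly over intervals $A$,*
$$T^{-1/2}\sum_A\Phi_tg_t=\int_A\Phi\,dS_T+o_p(1),\qquad T^{-1}\sum_A\Phi_tz_tz_t'\Psi_t=\int_A\Phi\,dQ\,\Psi+o_p(1).$$
*If $[g]_l$ has limit $\Omega_l$, then $[\Phi g]_l(A)=\int_A\Phi\,d\Omega_l\,\Phi'+o_p(1)$. The same holds for $[\Phi e]_1$ with $\Sigma$.*

*(b) If $\gamma_t$ is small, then*
$$T^{-1}\sum_j\Big(\sum_{t\in\mathcal B_j}|z_t|^2|\gamma_t|\Big)^2=o_p(1),\qquad T^{-1}\sum_t|z_t|^2|\gamma_t|^2=o_p(1).$$
*Hence the limiting variations in (a) are unchanged if a term of order $|z_t|^2|\gamma_t|$ is added to $\Phi_tg_t$, or one of order $|z_t||\gamma_t|$ is added to $\Phi_te_t$.*

*Proof.* (a) Cut the sample at all jump points, which gives a bounded number of pieces. On pieces with at least $\eta T$ observations, $\Phi_t-\Phi(t/T)$ and $\Psi_t-\Psi(t/T)$ are constant and $o_p(1)$. The other pieces contribute at most $O_p(1)$ times the modulus of continuity at $\eta$ of the relevant partial sum process. Blocks that are cut contribute $o_p(1)$. Now let $\eta\to0$.

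(b) The first expression is at most
$$O_p(1)\Big(\max_jT^{-1}\sum_{\mathcal B_j}|z_t|^2\Big)\Big(T^{-1}\sum_t|z_t|^2\Big)+2T^{-1}\Big(\sum_t|z_t|^2|\mu_t|\Big)^2 .$$
The maximum is $o_p(1)$ because $Q$ is continuous and $l=o(T)$. The second expression is at most $O_p(T^{-1})+O_p(1)\,T^{-1}\sum_t|z_t|^2|\mu_t|$. The last claim follows from the Cauchy–Schwarz inequality. ∎

Let $a(\cdot)$ be a nonrandom step function with first coordinate 1, and put $H(A)=\int_A\Lambda'dQ\,\Lambda$. Define $M(A)$ as follows:

- for (HAC), $M(A)=\int_A(a\otimes\Lambda)'d\Omega\,(a\otimes\Lambda)$;
- for (EW), the same with $\Gamma$ in place of $\Omega$;
- for (F), $H(A)$ times the average of $a'd\Sigma\,a$ over the segment tested.

Let $\mathcal W_a(N)$ be the supremum, over the limiting set of candidate partitions, of (3) with $T^{1/2}\tilde\beta$, $\hat Q_r$ and $\hat M_r$ replaced by $(H(A_r)^{-1}N(A_r))_r$, $H(A_r)$ and $M(A_r)$.

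**Lemma 2.** *Let the array be regular, and let the fractions of $\hat I$ converge in probability to those in Assumption 1. Suppose that $X_t=\Lambda_t'z_t$ with $\Lambda_t\approx\Lambda(\cdot)$, and*
$$Y_t=X_t'\vartheta_t+e_t'a_t+z_t'(T^{-1/2}\psi_t+\mu_t).$$
*Here $\vartheta_t$ is constant on the regimes of $\hat I$, $a_t\approx a(\cdot)$, $\psi_t\approx\psi(\cdot)$, and $\mu_t$ is negligible. Then the statistic of Section 2.2 for the regression of $Y_t$ on $X_t$ equals $\mathcal W_a(N_T)+o_p(1)$, where*
$$N_T(\tau)=\int_0^\tau\Lambda'(d\mathbf S_T\,a+dQ\,\psi).$$
*The regression coefficients on the regimes of $\hat I$ are within $O_p(T^{-1/2})$ of $\vartheta_t$.*

*Proof.* Consider intervals $A$ that lie in a regime of $\hat I$ and have at least $\epsilon T$ observations. By Lemma 1(a), uniformly in $A$, the OLS coefficient satisfies
$$T^{1/2}\{\hat\vartheta(A)-\vartheta\}=H(A)^{-1}N_T(A)+o_p(1).$$
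The residual is $e_t'a_t+z_t'\gamma_t$, where $\gamma_t=T^{-1/2}\psi_t+\mu_t-\Lambda_t\{\hat\vartheta(A)-\vartheta\}$ is small uniformly in $A$. Since $X_te_t'a_t=(a_t\otimes\Lambda_t)'g_t$, Lemma 1 gives $\hat M_r=M(A_r)+o_p(1)$ uniformly. The matrix $R$ annihilates the common value $\vartheta$.

Finally, $H$ and $M$ are continuous in the endpoints and uniformly positive definite on such intervals, and $N_T$ is C-tight. By Assumption 1 the candidate sets converge in the Hausdorff metric. The claim follows. ∎

Define $\mathcal L(S_T)=\mathcal W_a(N_T)$ for the choices
$$a=(1,\beta_x')',\qquad\psi(\tau)=-Q(J)^{-1}V_T(J)\beta_x(\tau)\quad\text{for $\tau$ in the limiting RF regime }J.\tag{6}$$

**Lemma 3.** *Let the array be regular and let Assumptions 1, 2 and 5 hold. Then $W_T=\mathcal L(S_T)+o_p(1)$, and $\hat\Delta_j-\Delta_j$ and $\hat\theta_i-\theta_i$ are $O_p(T^{-1/2})$, where $\hat\theta_i=D_T^{-1}\hat\beta_i$. Moreover, $\hat e_t=\Phi_te_t+\gamma_t'z_t$ with $\Phi_t\approx I$ and $\gamma_t$ small.*

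*Proof.* Let $\bar\Delta_t$, $\bar\beta_t$ and $\bar\theta_t$ be the true coefficients placed on the fitted partitions. By Assumption 5, $\Delta_t-\bar\Delta_t$ and $\theta_t-\bar\theta_t$ are negligible. The first stage normal equations then give
$$T^{1/2}(\hat\Delta_j-\Delta_j)=Q(J_j)^{-1}V_T(J_j)+o_p(1).\tag{7}$$
As $|D_T|=o(T^{1/2})$, it follows that $\Lambda_t:=\hat\Upsilon_tD_T\approx\Lambda(\cdot)$.

The statistic is unchanged if $\hat w_t$ is replaced by $X_t=D_T'\hat w_t=\Lambda_t'z_t$. With $a_t=(1,\beta_{x,t}')'$,
$$y_t=X_t'\bar\theta_t+e_t'a_t+z_t'\big\{-(\hat\Delta_t-\bar\Delta_t)\bar\beta_{x,t}+(\Delta_t-\bar\Delta_t)\bar\beta_{x,t}+\Upsilon_tD_T(\theta_t-\bar\theta_t)\big\}.$$
The last two terms in braces are negligible. By (7), Lemma 2 applies with the choices (6). This proves the claims on $W_T$ and $\hat\theta_i$, and gives $\hat\beta_i-\beta_i=o_p(1)$. The last claim follows from $\hat v_t=v_t+(\Delta_t-\hat\Delta_t)'z_t$ and
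$$\hat u_t=u_t+v_t'(\beta_{x,t}-\hat\beta_{x,t})+z_t'\Upsilon_tD_T(\theta_t-\hat\theta_t).\tag{8}$$
∎

For the next lemma, place the samples for all $T$ on one probability space.

**Lemma 4.** *Let the array be regular, with $T^{-1}\sum_jG_j^2=O_p(1)$. Suppose that $\check e_t=\Phi_te_t+\gamma_t'z_t$, where $\gamma_t$ is small and $\Phi_t\approx\Phi$, a constant matrix of full row rank. Then every subsequence has a further subsequence along which, for almost all data, the following hold under $\mathrm P^*$.*

*(a) The array $(z_t,\check e_t\nu_t)$ is regular, with the same limiting variations as $(z_t,\Phi e_t)$.*

*(b) Its partial sum process converges weakly to a centred Gaussian process with independent increments, whose variance is the limit of $[(\Phi\otimes I)g]_b$.*

*Proof.* Put $\check g_t=\check e_t\otimes z_t$, and let $\check G_j$ be its block maxima. By Lemma 1, the variations of $\check g_t$ and $\check e_t$ converge uniformly to the stated limits. Also
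$$\check G_j\le O_p(1)G_j+\sum_{\mathcal B_j}|z_t|^2|\gamma_t|,$$
so $T^{-1}\sum_j\check G_j^2=O_p(1)$ and $\max_j\check G_j=o_p(T^{1/2})$. Hence, for each $\eta>0$,
$$T^{-1}\sum_j\check G_j^2\;\mathrm E^*\big[\nu^21\{|\nu|\check G_j>\eta T^{1/2}\}\big]\to_p0.\tag{9}$$
Pass to a subsequence along which the uniform convergences, the convergence to $Q$, and (9) for rational $\eta$ all hold almost surely.

Under $\mathrm P^*$ the block sums of $\check g_t\nu_t$ are independent and centred. Their cumulated variance converges to the limit of $[\check g]_b$, and (9) is the Lindeberg condition. By Chebyshev's inequality, (9) also makes the sums over incomplete blocks uniformly $o_{p^*}(T^{1/2})$. The Lindeberg functional central limit theorem gives (b).

Each bootstrap variation has the form $\sum_j\nu_{(j)}^2\omega_j$, where $\nu_{(j)}$ is the multiplier on block $j$. The weights $\omega_j$ are positive semidefinite, their sum converges, and their maximum tends to zero. Since the $\nu_{(j)}^2$ are i.i.d. with mean one, the weak law for weighted sums gives (a). ∎

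**Lemma 5.** *The distribution function $F$ of $\mathcal L(B)$ is continuous, and*
$$c^{-1}\log\{1-F(c)\}\to-1/(2\varsigma^2)\qquad\text{as }c\to\infty.$$
*Here $\varsigma^2$ is the largest eigenvalue, over candidate partitions, of the variance of the standardized contrast in (3). The same holds for $\mathcal W_a(\int\Lambda'dU)$ with $a=(1,0')'$.*

*Proof.* The functional $\mathcal L^{1/2}$ is a continuous seminorm. Gaussian measures are log-concave (Borell, 1974), and a centred Gaussian measure on $C[0,1]$ gives positive mass to every ball about zero. So $c\mapsto\mathrm P(\mathcal L^{1/2}(B)\le c)$ is positive and log-concave on $(0,\infty)$, and hence continuous there.

For a fixed partition, the first contrast is the integral of a step function against $B$. Its coefficient on $dU$ over $A_1$ is $H(A_1)^{-1}\Lambda'\ne0$. Since $\Omega$ has positive definite increments, this contrast is almost surely nonzero, so there is no atom at zero. The tail formula is the logarithmic asymptotic for the supremum of a bounded Gaussian process (Marcus and Shepp, 1972). The second functional is treated in the same way. ∎

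The next lemma controls least squares dates. Its peeling step follows the Hájek–Rényi arguments of Bai and Perron (1998).

**Lemma 6.** *Let Assumptions 1–3 and 6 hold, and let $\vartheta_t$ be $\Delta_t$ or $\theta_t$. Suppose that*
$$Y_t=\vartheta_t'X_t+a_t'e_t+\rho_t,\qquad X_t=\Lambda_t'z_t,$$
*where $a_t$ and $\Lambda_t$ are step sequences, and the smallest singular value of $\Lambda_t$ is bounded away from zero in probability. For $\tilde\vartheta_t$ constant on the regimes of an admissible partition, put $L=\sum_t|(\tilde\vartheta_t-\vartheta_t)'X_t|^2$.*

*(a) There is $Z_T=O_p(1)$ such that, for all such $\tilde\vartheta_t$,*
$$SSR(\tilde\vartheta)-SSR(\vartheta)\ge L/4-Z_T-4\sum_t|\rho_t|^2.$$

*(b) Suppose the partition has the true number of breaks and $L=O_p(\kappa)$, where $\kappa\ge1$ is nonrandom. If $T^{1/2}s/\kappa\to\infty$ for each break of $\vartheta_t$, then its dates satisfy Assumption 5.*

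*Proof.* Let $\mathcal M_n$ be the largest $|\sum_Ag_t|$ over intervals $A$ within distance $n$ of a break date. By Assumption 6(i), $\mathrm E\mathcal M_n^2\le Cn$. Write $n_A$ for the number of observations in $A$. On an event of probability arbitrarily close to one, the following hold for suitable constants $C$ and $N$.

1. $\sum_AX_tX_t'\ge(n_A/C)I$ if $n_A\ge\epsilon^2T$, or if $A$ has an endpoint at a break date and $n_A\ge N$.
2. $\sum_t|X_t|^2\le CT$ and $|\sum_AX_te_t'a_t|\le CT^{1/2}$ for every interval $A$.
3. $|\sum_AX_te_t'a_t|\le C\mathcal M_{n_A}$ if $A$ has an endpoint at a break date.

For item 1, note that $\Lambda_t$ is constant on a subinterval containing a fixed fraction of $A$. Apply Assumption 3 or 6(ii) to that subinterval. Items 2 and 3 follow by splitting $A$ at the jumps of $\Lambda_t$ and $a_t$.

(a) Call the intersections of fitted and true regimes *cells*. The longest cell of a fitted regime has at least $\epsilon^2T$ observations. On it, $\tilde\vartheta_t-\vartheta_t$ is a constant $\delta$, and $|\delta|^2\le CL/T$ by item 1.

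Every other cell $A$ of that regime has an endpoint at a break date. On it, $\tilde\vartheta_t-\vartheta_t=\delta+\delta_A$, where $\delta_A$ is one of the finitely many nonrandom, bounded differences between true coefficients. We have
$$\sum_{t\in A}|\delta_A'X_t|^2\le2L+2|\delta|^2\sum_t|X_t|^2\le CL .$$
By item 1, and the boundedness of $\delta_A$ when $n_A<N$, it follows that $\sum_An_A|\delta_A|^2\le C_1(L+1)$. Items 2 and 3 then give
$$2\sum_t\big\langle(\tilde\vartheta_t-\vartheta_t)'X_t,\,a_t'e_t\big\rangle\le CL^{1/2}+\frac{L+1}4+\sum_A\sup_n\Big\{C|\delta_A|\mathcal M_n-\frac{n|\delta_A|^2}{4C_1}\Big\}.\tag{10}$$

Fix $s>0$ and $x>0$. Split the range of $n$ into $n\le x/s^2$ and the ranges $2^{r-1}x/s^2<n\le2^rx/s^2$, $r\ge1$. Chebyshev's inequality on each range gives
$$\mathrm P\Big(\sup_n\{Cs\mathcal M_n-ns^2/(4C_1)\}>x\Big)\le C_2\sum_{r\ge0}\frac{1}{2^rx},$$
where $C_2$ does not depend on $s$. So (10) is at most $L/2+O_p(1)$, uniformly in $\tilde\vartheta$. The cross term with $\rho_t$ is at most $L/4+4\sum_t|\rho_t|^2$. Expanding the SSR proves (a).

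(b) Suppose no fitted date is within distance $n$ of a break of size $s$, where $N\le n\le\epsilon T$. Applying item 1 on both sides of the break gives $L\ge ns^2/(2C)$. The nearest fitted date is therefore at distance $O_p(\kappa/s^2)=o_p(T)$. Since the numbers of fitted and true dates agree, they are matched in order. Markov's inequality now gives $s\sum|z_t|^2=O_p(\kappa/s)=o_p(T^{1/2})$ over the misclassified observations. ∎

**Proof of Theorem 1.** By Lemma 3, $W_T\Rightarrow\mathcal L(B)$. Apply Lemma 4 with $\check e_t=\hat e_t$. Refine the subsequence so that the fitted fractions, $\hat\beta_i$, $\hat\Delta_j$ and $(\hat\Delta_j,\Pi)D_T$ converge almost surely.

For almost all data, (4) is then an instance of (1)–(2) with a regular array. It satisfies Assumptions 1 and 2 with the original limits. It satisfies Assumption 5 trivially, because the dates used are its true dates. Lemma 3 under $\mathrm P^*$ gives $W_T^*\Rightarrow\mathcal L(B)$.

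By Lemma 5 and Pólya's theorem, the sample and bootstrap distribution functions both converge uniformly to $F$. As the initial subsequence was arbitrary, the first claim follows. Consequently
$$\hat p=1-F(\mathcal L(S_T))+o_p(1),\tag{11}$$
which is asymptotically uniform. ∎

**Proof of Proposition 1.** (a) Let $\varphi_k=\sup_{t,T}\|\mathcal P_{t+k}g_t\|_2$. Doob's inequality, applied for each $k$, gives Assumption 6(i). This in turn gives $T^{-1}\sum_jG_j^2=O_p(1)$.

Set $g_t=0$ outside the sample, and put $d_t=\sum_k\mathcal P_tg_{t-k}$. This is a martingale difference. Its squares are uniformly integrable, because it is a uniform $L^2$ limit of finite sums with that property. If $A$ has $n$ observations, then $\sum_A(\mathcal P_{t+k}g_t-\mathcal P_tg_{t-k})$ reduces to at most $2\min(|k|,n)$ orthogonal terms. Hence
$$\Big\|\sum_A(g_t-d_t)\Big\|_2\le\sum_k\varphi_k\{2\min(|k|,n)\}^{1/2}=o(n^{1/2}).$$
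So $[g]_l(\tau)-[d]_l(\tau)\to0$ in $L^1$ whenever $l\to\infty$ and $l\le T$. If $g_t$ is a martingale difference, take $d_t=g_t$, and no condition on $l$ is needed.

Truncate $d_t$ at level $x$ and recentre. This writes $d_t=d_t^{(1)}+d_t^{(2)}$ as a sum of martingale differences with $|d_t^{(1)}|\le2x$ and $\|d_t^{(2)}\|_2\le\varrho(x)$, where $\varrho(x)\to0$ as $x\to\infty$. The difference $[d^{(1)}]_l(\tau)-[d^{(1)}]_1(\tau)$ is a martingale sum with second moment at most $Cx^4l/T$. Therefore
$$\mathrm E\big|[d]_l(\tau)-[d]_1(\tau)\big|\le C\{x^2(l/T)^{1/2}+\varrho(x)\}.$$
Use this bound with $l=b$ and with $l=\lceil T/K\rceil$. For fixed $K$, Assumption 3 shows that $[g]_{\lceil T/K\rceil}(\tau)$ converges in law to the sum of outer products of the increments of $B$ over a grid of mesh $1/K$. That sum tends to $\Omega(\tau)$ in probability as $K\to\infty$. Letting $T$, then $K$, then $x$ tend to infinity gives $[g]_b(\tau)\to_p\Omega(\tau)$.

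(b) For fixed $K$ and $b=\lceil T/K\rceil$, the pair
$$\Big(\sup_\tau|[g]_b(\tau)-\Omega(\tau)|,\;T^{-1}\sum_jG_j^2\Big)$$
converges in law to its analogue for $B$. As $K\to\infty$, the first coordinate of this limit tends to zero in probability. The second has bounded mean by Doob's inequality. Let $\bar K_T\to\infty$ so slowly that the Prokhorov distance between the pair and its limit tends to zero uniformly over $K\le\bar K_T$. ∎

**Proof of Proposition 2.** We prove the result for any pair of partitions whose SSRs are within $\kappa\ge1$ of the minima, assuming $T^{1/2}s/\kappa\to\infty$. The proposition follows by taking $\kappa=1$.

For the RF, apply Lemma 6 with $X_t=z_t$ and $\rho_t=0$. The fitted SSR is at most $SSR(\Delta)+\kappa$, so part (a) gives $L_T=O_p(\kappa)$. Part (b) then gives Assumption 5 for the RF dates.

Hence (7) holds, and $\Lambda_t=\hat\Upsilon_tD_T$ meets the conditions of Lemma 6. For the SE,
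$$y_t=X_t'\theta_t+e_t'a_t+\rho_t,\qquad\rho_t=z_t'(\Delta_t-\hat\Delta_t)\beta_{x,t},\qquad\sum_t\rho_t^2\le CL_T,\tag{12}$$
with $a_t=(1,\beta_{x,t}')'$. A second application of Lemma 6 completes the proof. ∎

**Proof of Theorem 2.** In both cases $|D_T|^2L_T=o_p(T)$. On any intersection of a fitted and a true RF regime with at least $\eta T$ observations,
$$|(\hat\Delta_t-\Delta_t)|\,|D_T|=O_p\big(|D_T|(L_T/T)^{1/2}\big)=o_p(1).$$
Every fitted regime contains such an intersection when $\eta\le\epsilon^2$. So each value of $\Lambda_t=\hat\Upsilon_tD_T$ is within $o_p(1)$ of some $\Lambda_j$, and $\Lambda_t\approx\Lambda(\cdot)$.

Next, $\hat\theta_i-\theta_i=O_p(T^{-1/2})$. In Case (i) this holds because $\sum_t\hat w_t\hat v_t'=0$, which gives $\hat\theta-\theta=(\sum X_tX_t')^{-1}\sum X_tu_t$. In Case (ii) it follows from (12), since $\theta_t-\bar\theta_t$ is negligible and $\sum_t|X_t\rho_t|=O_p(T^{1/2}L_T^{1/2})$.

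In (8), write
$$\Upsilon_tD_T(\theta_t-\hat\theta_t)=\Lambda_t(\bar\theta_t-\hat\theta_t)+(\Upsilon_tD_T-\Lambda_t)(\bar\theta_t-\hat\theta_t)+\Upsilon_tD_T(\theta_t-\bar\theta_t).$$
Lemma 2 applies to $Y_t=\hat u_t$, with $\vartheta_t=\bar\theta_t-\hat\theta_t$, $a=(1,0')'$ and $\psi=0$. Thus $\tilde W_T\Rightarrow\mathcal W_a(\int\Lambda'dU)$. By (8), Lemma 4 applies to $\check e_t=\hat u_t$ with $\Phi=(1,0')$. Lemma 2 under $\mathrm P^*$ then gives the same limit for $\tilde W_T^*$, and Lemma 5 yields the conclusions.

Lemma 6(a) has no condition on break sizes or on the number of fitted breaks. It gives $L_T=O_p(1)$ for the least squares partition and $L_T=O_p(1+\kappa_T)$ for the penalized one. For the least squares SE dates, apply Lemma 6 to (12), using the first paragraph for the condition on $\Lambda_t$. ∎

**Proof of Theorem 3.** (a) By Lemma 6(a), the minimal first stage SSR is at least $SSR(\Delta)-O_p(1)$. The SSR of the true partition is at most $SSR(\Delta)$, so it is within $O_p(1)$ of the minimum. With the true RF partition, $L_T=O_p(1)$, and the same argument applies to (12).

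The true pair therefore lies in $\mathcal C_T$ with probability tending to one. On that event, $p^{\max}$ is at least the $p$-value of the true pair. That pair satisfies Assumption 5 trivially, so its $p$-value is asymptotically uniform by Theorem 1.

(b) By the proof of Proposition 2, any data-dependent choice from $\mathcal C_T$ satisfies Assumption 5. Hence (11) holds both for the maximizing pair and for the least squares pair. ∎

**Proof of Theorem 4.** For fixed $(\delta,\pi)$, (5) is a Gaussian shift of $x_t$ given $r_t$, and the squared length of the shift converges in probability. The law of $y_t$ given $(x_t,r_t)$ does not involve $(\delta,\pi)$. All these sequences of laws are therefore mutually contiguous.

(a) Let $F_T^{\delta,\pi}$ be the distribution function of $W_T$. If $\hat F_T$ existed, contiguity would give $\sup_c|F_T^{\delta,1/2}(c)-F_T^{\delta,2/3}(c)|\to0$ for each $\delta>0$. The same would then hold along some $\delta_T\to\infty$ with $\delta_T=o(T^{1/2})$.

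Along such a sequence, Proposition 2 and Lemma 3 apply, with $Q(\tau)=\tau I$, $\Omega(\tau)=\tau I$ and $\Lambda$ a permutation matrix. They give
$$W_T\Rightarrow\sup_{\epsilon\le\lambda\le1-\epsilon}\frac{|U(\lambda)-\lambda U(1)+V^\circ(\lambda)|^2}{2\lambda(1-\lambda)},$$
where $V^\circ$ is $V$ minus its linear interpolation at $0,\pi,1$. Each coordinate of $V^\circ(\lambda)$ has variance $\lambda(\pi-\lambda)/\pi$ for $\lambda\le\pi$, and $(\lambda-\pi)(1-\lambda)/(1-\pi)$ for $\lambda\ge\pi$. For $\pi\ge1/2$ the constant in Lemma 5 is thus
$$\varsigma^2=\frac12\Big(1+\frac{1-\epsilon/\pi}{1-\epsilon}\Big).$$
This differs between $\pi=1/2$ and $\pi=2/3$, so the two limits differ. This is a contradiction.

(b) By contiguity, for each $\delta$ the rule selects no break with probability tending to one, and the bootstrap distribution has the same limit as for $\delta=0$. Absorb the break into $v_t$. The array remains regular, so Lemma 3 applies with $h=0$. The limiting contrast has a nonzero mean proportional to $\delta\{(\lambda-\pi)^+-\lambda(1-\pi)\}$. The limit of $W_T$ therefore tends to infinity in probability as $\delta\to\infty$. ∎

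**Proof of Proposition 3.** The statistic is shift invariant. We may therefore resample the errors, centred at the bootstrap mean of a block average. That mean is $O_p(T^{-1/2})$.

Put $\bar\sigma^2=\int\sigma^2$. The average of the squared overlapping block sums, divided by $b$, has mean tending to $\bar\sigma^2$ and variance $O(b/T)$. The bootstrap fourth moment of the largest partial sum in a block is $O_p(b^2)$. By the Lindeberg theorem, the bootstrap partial sums converge to $\bar\sigma$ times a standard Brownian motion. The resampled errors are bounded and their blocks are independent, so their cumulated mean square converges to $\tau\bar\sigma^2$. By Lemma 2 the bootstrap limit is the usual pivotal one, for which $\varsigma^2=1$.

For the sample statistic, the standardized contrast at $\lambda=\epsilon$ has variance
$$\frac{(1-\epsilon)\sigma_1^2+\epsilon\sigma_2^2}{\epsilon\sigma_1^2+(1-\epsilon)\sigma_2^2}>1,$$
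where $\sigma_1^2=4>\sigma_2^2$ are the averages of $\sigma^2$ before and after $\epsilon$. So the true limit has $\varsigma^2>1$. By Lemma 5, the limiting rejection probability is $\alpha^{1/\varsigma^2+o(1)}$ as $\alpha\to0$. ∎

**Proof of Theorem 5.** All variables are bounded, the true $\beta_y$ is zero, and $\hat\beta-\beta=O_p(T^{-1/2})$. Hence, uniformly in $t\ge1$ and in the multipliers,
$$\hat u_t=u_t+O_p(T^{-1/2}),\qquad y_t^*=\beta_rr_t+u_t\nu_t+O_p(T^{-1/2}).$$
The sample scores and the bootstrap scores are bounded martingale differences. The second moments that we need are, up to $o_p(1)$, averages of bounded, finitely dependent variables. The martingale functional central limit theorem and Lemma 2 therefore apply both to the sample and, along subsequences, under $\mathrm P^*$.

In the sample version of (B), replace $r_t$ by $\zeta_t=r_t-y_{t-1}$, which leaves the statistic unchanged. In all four cases $Q$ and $\Omega$ then have diagonal densities that are symmetric about $\tau=1/2$. With $\varrho=\mathrm E(1+\xi_1\zeta_1/2)^{1/2}>0$, the diagonal $(\omega_1,\omega_2,\omega_3)$ of the density of $\Omega$ is as follows.

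| Design | Sample | WR bootstrap |
|---|---|---|
| (A) | $(1,\ \sigma^2,\ \sigma^2+1+\varrho\sigma)$ | $(1,\ \sigma^2,\ \sigma^2+1)$ |
| (B) | $(\sigma^2,\ \sigma^2,\ \sigma^4)$ | $(\sigma^2,\ \sigma^2+\sigma^4,\ \sigma^4)$ |

Put $\eta=1/2-\epsilon<1/4$. Each limit has the form $\sup_{|\lambda-1/2|\le\eta}\sum_{k=1}^3Z_k(\lambda)^2$, with independent $Z_k$. Here $Z_k(\lambda)$ has unit variance and is a linear combination of $N_k(\lambda)$ and $N_k(1)$, with coefficients that are smooth in $\lambda$. The process $N_k$ is a Gaussian martingale with variance density $\omega_k$.

By symmetry, the coefficient of $N_k(\lambda)$ at $\lambda=1/2$ is $2(\int\omega_k)^{-1/2}$. Hence, uniformly over the window and in $L^2$,
$$Z_k(\lambda)=Z_k(1/2)+a_k^{1/2}B_k(\lambda-1/2)+O(\eta),\qquad a_k=\frac{4\,\omega_k(1/2)}{\int_0^1\omega_k},$$
where the $B_k$ are independent two-sided standard Brownian motions. Also, $Z_k(1/2)$ is within $O(\eta^{1/2})$ in $L^2$ of a standard normal variable $\chi_k$ that is independent of the increments of $N_k$ over the window. Expanding the squares shows that the limit has mean
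$$3+2\eta^{1/2}\;\mathrm E\max_{|s|\le1}B_1(s)\;\mathrm E\Big(\sum_ka_k\chi_k^2\Big)^{1/2}+O(\eta).$$

The coefficient of $\eta^{1/2}$ is strictly increasing in each $a_k$. Each $a_k$ is in turn strictly increasing in the ratio of $\omega_k$ at $\sigma=2$ to $\omega_k$ at $\sigma=1$. In each design exactly one of these ratios differs between the sample and the bootstrap:

- in (A), the ratio for $k=3$ is $(5+2\varrho)/(2+\varrho)$ in the sample and $5/2$ in the bootstrap;
- in (B), the ratio for $k=2$ is $4$ in the sample and $10$ in the bootstrap.

The two limits thus have different means for all sufficiently small $\eta>0$. ∎

## References

Andrews, D.W.K. (1993). Tests for parameter instability and structural change with unknown change point. *Econometrica* 61, 821–856.

Antoine, B., Boldea, O. and Zaccaria, N. (2024). Efficient two-sample instrumental variable estimators with change points and near-weak identification. arXiv:2406.17056.

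Bai, J. and Perron, P. (1998). Estimating and testing linear models with multiple structural changes. *Econometrica* 66, 47–78.

Berger, R.L. and Boos, D.D. (1994). P values maximized over a confidence set for the nuisance parameter. *Journal of the American Statistical Association* 89, 1012–1016.

Boldea, O., Cornea-Madeira, A. and Hall, A.R. (2019). Bootstrapping structural change tests. *Journal of Econometrics* 213, 359–397. arXiv:1811.04125.

Boldea, O. and Hall, A.R. (2025). Testing for multiple change-points in macroeconometrics: an empirical guide and recent developments. arXiv:2507.22204.

Borell, C. (1974). Convex measures on locally convex spaces. *Arkiv för Matematik* 12, 239–252.

Gonçalves, S. and Kilian, L. (2004). Bootstrapping autoregressions with conditional heteroskedasticity of unknown form. *Journal of Econometrics* 123, 89–120.

Hall, A.R., Han, S. and Boldea, O. (2012). Inference regarding multiple structural changes in linear models with endogenous regressors. *Journal of Econometrics* 170, 281–302.

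Hannan, E.J. (1973). Central limit theorems for time series regression. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 26, 157–170.

Hansen, B.E. (2000). Testing for structural change in conditional models. *Journal of Econometrics* 97, 93–115.

Lee, T. and Baek, C. (2020). Block wild bootstrap-based CUSUM tests robust to high persistence and misspecification. *Computational Statistics & Data Analysis* 150.

Leeb, H. and Pötscher, B.M. (2006). Can one estimate the conditional distribution of post-model-selection estimators? *Annals of Statistics* 34, 2554–2591.

Marcus, M.B. and Shepp, L.A. (1972). Sample behavior of Gaussian processes. *Proceedings of the Sixth Berkeley Symposium* 2, 423–441.

Müller, U.K. (2007). A theory of robust long-run variance estimation. *Journal of Econometrics* 141, 1331–1352.

Nishi, M. and Yamagata, T. (2026). Two-point dependent wild bootstrap for weakly dependent estimating equations. arXiv:2609.32369.

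Perron, P. and Yamamoto, Y. (2014). A note on estimating and testing for multiple structural changes in models with endogenous regressors via 2SLS. *Econometric Theory* 30, 491–507.

Shao, X. (2010). The dependent wild bootstrap. *Journal of the American Statistical Association* 105, 218–235.

Shao, X. (2011). A bootstrap-assisted spectral test of white noise under unknown dependence. *Journal of Econometrics* 162, 213–224.

Wu, W. and Zhou, Z. (2018). Gradient-based structural change detection for nonstationary time series M-estimation. *Annals of Statistics* 46, 1197–1224.

Zhou, Z. (2013). Heteroscedasticity and autocorrelation robust structural change detection. *Journal of the American Statistical Association* 108, 726–740.
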